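\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\H{\mathcal H}
\def\cU{\mathcal U}
\def\pa{\partial}
\def\bs{\setminus}
\def\s{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}\Large\textbf{A short proof of measure and sliding stability for 2-dimensional minimal cones}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\large\textbf{Abstract.}}
We give a short proof of Liang's theorem that every 2-dimensional minimal cone in $\R^n$ is measure stable, and that those in $\R^3$ are Almgren and topological sliding stable. Both parts come from one fact: near a face of the cone, the associated convex domain is a cylinder orthogonal to that face. Measure stability then follows from the $120^\circ$ rule. Sliding stability follows, for the plane, $\Y$ and $\T$ together, from the additivity of the degree and the divergence theorem. We also find the optimal sliding distance.

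\section{Introduction}

This article gives a simpler proof of the stability theorem of Liang \cite{L} for 2-dimensional minimal cones.

Minimal cones are the blow-up limits of Almgren's minimal sets \cite{Al,D}, so they describe the possible singularities of soap films. In $\R^3$ there are three of them \cite{Ta}: the plane, the set $\Y$ made of three half planes at $120^\circ$, and the cone $\T$ over the edges of a regular tetrahedron. No list is known in higher dimensions. Liang \cite{L2} builds new examples as almost orthogonal unions of old ones, and this requires two properties of a cone $K$ in a certain convex domain $\cU(K,\eta)$. \emph{Measure stability} says that small translations of $K$ do not change its area in the domain. \emph{Sliding stability} says that $K$ still minimizes area when its boundary may slide a distance $\delta$ along $\pa\cU(K,\eta)$.

We prove the following for every admissible $\eta$. Admissibility is the standing assumption $\eta<\eta_1(K)$ of \cite{L}, made precise in Section 2.3. Put $R=\sqrt{2\eta-\eta^2}$, and let $\rho=R$ for the plane and $\rho=\sqrt{2\eta-3\eta^2}$ for $\Y$ and $\T$.

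\smallskip
$1^\circ$ Every 2-dimensional minimal cone in $\R^n$ is measure stable, for all translations of length less than $\eta$ (Theorem \ref{measure}).

$2^\circ$ For all $\delta\le\rho$, the plane, $\Y$ and $\T$ are Almgren sliding stable in every $\R^n$, and topological sliding stable in $\R^3$ for every nonzero coefficient group (Theorem \ref{sliding}).

\smallskip
Together these are the main theorem of \cite{L}. Since $\rho>\eta$, they cover all the values $\delta<\eta$ that its definitions allow.

We add two complements, which are not used in the proof. First, \cite{L} also treats topological competitors in $\R^n$ for the plane and $\Y$. We do so in Theorem \ref{codim}, with $\delta\le R$ for the plane and $\delta\le(\sqrt3-\frac32)\rho$ for $\Y$. The last range contains all $\delta<\eta$ when $\eta\le\frac1{11}$, but not for every $\eta$, and we do not know the best constant there. Second, Theorems 5.2 and 5.11 of \cite{L} are stated for $\Y$ and $\T$ with $\delta=R$. This is slightly too large: Proposition \ref{sharp} shows that $\rho$ cannot be improved. The value $R$ is correct for the modified domain of the later paper \cite{LYY} (Remark \ref{later}). All references to \cite{L} are to its 2018 text.

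Let us compare the methods. In \cite{L}, measure stability comes from second order estimates on auxiliary cones. Here we differentiate the area of each face exactly, and the derivatives cancel. For sliding stability, \cite{L} has one argument for each cone. The argument for $\T$ regularizes the competitor by Federer--Fleming projections, modifies it near the boundary, builds regions from mod 2 chains and computes their projections. We replace all of this by a covering property (Definition \ref{span}) that is read off from the degree and passes to Hausdorff limits.

The last step is a paired calibration, due to Lawlor and Morgan \cite{LM} and Brakke \cite{Br}; see \cite{HLZ} for a recent account and another proof with fixed boundary, and \cite{Ca} for sliding boundaries. From \cite{L} we keep the idea that sliding should not change the flux of the calibration, the projection to $\R^3$, the collar map (\ref{collar}), and, in Theorem \ref{codim}, the projection onto the plane and the slicing of $\Y$. The covering property is modelled on the Sperner and Knaster--Kuratowski--Mazurkiewicz lemmas. Mirzakhani and Vondr\'ak \cite{MV} proved analogues of $1^\circ$ and $2^\circ$ for Sperner partitions of a regular simplex.

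Section 2 contains the definitions and the cylinder lemma, and Section 3 the measure stability. Section 4 proves two properties of competitors, which are applied in Section 5.

\section{Definitions and preliminaries}

\subsection{Notation and minimal cones}

We write $B$ for the open unit ball of $\R^n$, $n\ge3$, and $\H^d$ for Hausdorff measure. Minimal cones are taken reduced, that is, equal to the support of their area measure. We need only the following fact about them.

\begin{thm}[\cite{D}, Proposition 14.1]
If $K\subset\R^n$ is a 2-dimensional minimal cone, then $K\cap\pa B$ consists of finitely many great circles and arcs of great circles. They meet only at endpoints, and at each endpoint exactly three arcs meet, at angles of $120^\circ$.
\end{thm}

The endpoints are the \emph{$\Y$ points}. A \emph{face} $\s$ is the cone over one of these circles or arcs, denoted $\gamma_\s$. Let $P_\s$ be its plane and $\pi_\s$ the orthogonal projection onto $P_\s$. At an endpoint $a$ of $\gamma_\s$, let $e_{a,\s}$ be the unit tangent pointing into $\gamma_\s$. The $120^\circ$ rule says that
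\begin{equation}\label{balance}
\sum_{\s\ni a}e_{a,\s}=0\quad\text{for each $\Y$ point }a.
\end{equation}

\subsection{The convex domain and the stabilities}

Let $0<\eta<1$, with $\eta<\frac12$ if $K$ has $\Y$ points. Set
\[
r=1-\eta,\quad h=1-2\eta,\quad R=\sqrt{1-r^2},\quad \kappa=\sqrt{r^2-h^2},\quad\rho=\min\{R,\kappa\}.
\]
If $K$ has no $\Y$ point, $h$ and $\kappa$ are not used and $\rho=R$. In both cases $\rho>\eta$. The domain of \cite{L} is
\[
\cU=\cU(K,\eta)=\{x\in B:\ \ip xy<r\ \ \forall y\in K\cap\pa B,\quad \ip xa<h\ \text{ for all $\Y$ points }a\}.
\]

\begin{defn}
A \emph{$\delta$-sliding deformation} of a closed set $E$ is a set $\varphi_1(E\cap\bar\cU)$, where $\varphi_t:\bar\cU\to\bar\cU$, $0\le t\le1$, is a homotopy from the identity to a Lipschitz map, $\varphi_t(\pa\cU)\subset\pa\cU$, and $|\varphi_t(x)-x|<\delta$ for all $x\in E\cap\pa\cU$ and all $t$.

Let $G\ne0$ be an abelian group. A closed set $E$ is a \emph{$G$-topological competitor} of $K$ if $E\bs\cU=K\bs\cU$, and each Euclidean $(n-3)$-sphere outside $\cU\cup K$ that is nonzero in $H_{n-3}(\R^n\bs K;G)$ is nonzero in $H_{n-3}(\R^n\bs E;G)$.
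\end{defn}

We use only this consequence: a small $(n-3)$-sphere linking a face of $K$ outside $\bar\cU$ does not bound an integer chain in $\R^n\bs E$. For $n=3$ it means that $E$ separates the two sides of each face. (The consequence also holds if one takes homology inside $\cU$ and asks that $E=K$ near $\pa\cU$, as a radial retraction shows.)

\begin{defn}
$1^\circ$ $K$ is \emph{$(\eta,\delta)$-measure stable} if $\H^2((K+q)\cap\cU)=\H^2(K\cap\cU)$ whenever $|q|<\delta$.

$2^\circ$ $K$ is \emph{$(\eta,\delta)$-Almgren sliding stable} if $\H^2(F)\ge\H^2(K\cap\cU)$ for every compact $F$ that is a Hausdorff limit of $\delta$-sliding deformations of $K$.

$3^\circ$ $K$ is \emph{$(\eta,\delta)$-$G$-topological sliding stable} if the same inequality holds for every $\delta$-sliding deformation $F$ of a $G$-topological competitor of $K$.
\end{defn}

\subsection{The boundary near a face}

The cuts that define $\cU$ produce flat pieces and bands:
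\begin{align*}
A_a&=\{x\in\bar B:\ \ip xa=h,\ \ip x{e_{a,\s}}\le\kappa\text{ for the three faces }\s\ni a\},\\
\Gamma_\s&=\{ry+w:\ y\in\gamma_\s,\ r\ip ya\le h\text{ for the endpoints $a$ of }\gamma_\s,\ w\perp P_\s,\ |w|\le R\}.
\end{align*}
We call $\eta$ \emph{admissible} if all these sets lie in $\bar\cU$, so that no cut damages another. This is the shape of $\pa\cU$ that \cite{L} describes and uses for $\eta<\eta_1(K)$, and we take it as the meaning of that condition.\footnote{Read literally, the definition of $\eta_1$ in \cite{L} lets two bands overlap, which is too weak. For two orthogonal planes in $\R^4$ it allows $\eta>\frac12$, and then a translation shorter than $\eta$ moves one plane out of $\cU$.} The next remark checks that nothing is lost for the cones of $\R^3$.

\begin{rem}\label{adm}
$1^\circ$ For a plane, every $\eta<1$ is admissible.

$2^\circ$ For $\Y$, with $\Y$ points $\pm a$ and tangents $e_k$, every $\eta<\frac12$ is admissible. Indeed, $\bar\cU$ is defined in $\bar B$ by $|\ip xa|\le h$ and $\ip xa^2+\ip x{e_k}_+^2\le r^2$. These inequalities hold on $A_{\pm a}$. On the $j$-th band, $s=\ip x{e_j}\ge\kappa\ge R/\sqrt3$, so $\ip x{e_k}\le-\frac s2+\frac{\sqrt3}2R\le s$ for $k\ne j$, and they hold again.

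$3^\circ$ For $\T$, with $\Y$ points $a_1,\dots,a_4$, the definition of $\eta_1$ requires disjoint flat pieces, which forces $\kappa\le\sqrt2h$. This implies admissibility. Write $a_k=(\sqrt8e_k-a_1)/3$ for $k\ge2$, with $e_k$ the tangents at $a_1$. Let $x$ lie in $A_{a_1}$ or in the band of the arc $a_1a_2$. By $2^\circ$, $x$ satisfies the constraints of the arcs at $a_1$. On $A_{a_1}$ we have $\ip x{a_k}\le(\sqrt8\kappa-h)/3\le h$. On the band, $2^\circ$ and symmetry give $\ip x{a_k}\le\ip x{a_j}\le h$ for $j\le2<k$. In both cases, replacing $a_3$ or $a_4$ by $a_1$ in a point $y=\alpha a_k+\beta a_l$ of another arc does not decrease $\ip xy$. So $x\in\bar\cU$.

$4^\circ$ For any $K$, all small $\eta$ are admissible. The constraint given by $y$ affects only points of $\bar B$ within $O(\sqrt\eta)$ of $y$, and near $y$ the cone coincides with a plane or a $\Y$ set.
\end{rem}

From now on $\eta$ is admissible. For a face $\s$, keep only its own constraints:
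\[
\cU_\s=\{x\in\R^n:\ \ip xy<r\ \ \forall y\in\gamma_\s,\quad\ip xa<h\text{ for the endpoints $a$ of }\gamma_\s\}.
\]
This convex set contains $\cU$, and is invariant under translations orthogonal to $P_\s$.

\begin{lem}[Cylinder lemma]\label{cyl}
The set $W_\s=\{x\in\pa\cU_\s:\dist(x,\s)<\rho\}$ is a relatively open subset of $\pa\cU$. Moreover:

$1^\circ$ if $q\in\cU$ and $|q|<\rho$, then $(\s+q)\cap\cU=(\s+q)\cap\cU_\s$;

$2^\circ$ a path in $\pa\cU\cap B(x,\rho)$ that starts at $x\in\s\cap\pa\cU$ stays in $W_\s$.
\end{lem}

\begin{proof}
Let $x\in W_\s$, let $y\in\gamma_\s$ maximize $\ip xy$, and write $x=ty+w$ with $t=\ip xy\in(0,r]$. Then $ty$ is a nearest point of $\s$, so $|w|<\rho$ and $|x|<1$. If $t=r$, then $y$ is not an endpoint, so $w\perp P_\s$ and $x\in\Gamma_\s$.

Otherwise $\ip xa=h$ for an endpoint $a$, and we claim that $x\in A_a$. If $t=h$, take $y=a$ and use $|w|<\kappa$. If $t>h$, then again $w\perp P_\s$. The other endpoint is no closer to $y$ than $a$ is, so the shortest arc from $y$ to $a$ lies in $\gamma_\s$. Hence $x=ha+se_{a,\s}+w$ with $0\le s\le\kappa$. Each of the two other tangents $e$ at $a$ has $\ip xe\le-\frac s2+|w|<\kappa$, which proves the claim.

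So $W_\s\subset\bar\cU\bs\cU_\s\subset\pa\cU$. If $z\in\pa\cU$ is near $x$, the ray from $0$ through $z$ leaves $\cU_\s$ near $x$, hence at a point of $W_\s\subset\pa\cU$. That point is $z$, so $W_\s$ is open in $\pa\cU$.

For $1^\circ$, each ray $q+\R_+y$ with $y\in\gamma_\s$ leaves $\cU_\s$ at a point of $W_\s$, and therefore leaves $\cU$ at the same point. In particular $\s\cap\pa\cU\subset W_\s$. Now $2^\circ$ holds because $W_\s$ is open and closed in $\{z\in\pa\cU:\dist(z,\s)<\rho\}$.
\end{proof}

\section{Measure stability}

\begin{thm}\label{measure}
Let $K\subset\R^n$ be a 2-dimensional minimal cone and let $\eta$ be admissible. Then $\Phi(q)=\H^2((K+q)\cap\cU)$ is constant on $\cU\cap B(0,\rho)$, and $K$ is $(\eta,\eta)$-measure stable.
\end{thm}

\begin{proof}
For $q$ in the convex open set $\cU\cap B(0,\rho)$, Lemma \ref{cyl} gives
\[
\Phi(q)=\sum_\s\int_{\cU_\s\cap P_\s}\mathbf 1_\s(x-\pi_\s q)\,d\H^2(x).
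\]
In $P_\s$, the distributional gradient of $\mathbf 1_\s$ is the sum, over the endpoints $a$, of $e_{a,\s}$ times length on the ray $\R_+a$. So the term of $\s$ is continuous, with gradient $-\sum_a\ell_a(q)e_{a,\s}$, where $\ell_a(q)$ is the length of $(q+\R_+a)\cap\cU_\s$. By the lemma this segment is $(q+\R_+a)\cap\cU$, which does not depend on $\s$. By (\ref{balance}),
\begin{equation}\label{grad}
\nabla\Phi(q)=-\sum_a\ell_a(q)\sum_{\s\ni a}e_{a,\s}=0.
\end{equation}
This proves the theorem when $B(0,\eta)\subset\cU$, and in particular for all $\eta\le\frac13$.

In the remaining case we show that $K$ is a plane or a $\Y$ set. That is enough, since $q$ can then be replaced by its component orthogonal to the plane or the spine, which lies in $\cU$. Let $c=h$ if there are $\Y$ points and $c=r$ otherwise. As $B(0,c)\subset\cU$, we have $c<\eta<R$.

Suppose a face $\s$ is a plane and $K\ne\s$. Then $\cU$ has a constraint $\ip xy<c$ with $y\notin\s$. But the maximum of $\ip xy$ on $\Gamma_\s$ is $r|\pi_\s y|+R|y-\pi_\s y|>c$, against admissibility. Suppose instead that no face is a plane. Each $A_a$ contains the disc of radius $\kappa$ about $ha$ and lies in $\bar\cU$, so distinct $\Y$ points make an angle at least $2\arccos(h/r)>120^\circ$. Thus there are only two of them. They are joined by three arcs, so $K$ is a $\Y$ set.
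\end{proof}

\section{Two properties of competitors}

Let $v_1,\dots,v_m\in\R^3$, $m\in\{2,3,4\}$, be the vertices of a regular simplex with unit edges centred at $0$. Put
\[
M(x)=\max_i\ip{v_i}x,\qquad C_i=\{x\in\R^3:\ip{v_i}x=M(x)\},\qquad K=\bigcup_{i\ne j}C_i\cap C_j.
\]
Then $K$ is a plane, $\Y$ or $\T$, and its faces are the sets $C_i\cap C_j$. We view $K$ in $\R^n\supset\R^3$. Let $\pi$ be the orthogonal projection onto $\R^3$, and $\cU_0=\cU\cap\R^3=\pi(\cU)$. Interiors and boundaries of subsets of $\R^3$ are taken in $\R^3$. Define the compact sets
\[
\Sigma_i=\{z\in\pa\cU_0:\text{ some supporting plane of $\cU_0$ at $z$ has its outer unit normal in }C_i\}.
\]
We have
\begin{equation}\label{sym}
C_i\cap\pa\cU_0\subset\Sigma_i .
\end{equation}
Indeed, let $\nu$ be an outer normal at $z\in C_i^\circ\cap\pa\cU_0$. The reflection exchanging $v_i$ and $v_j$ preserves $\cU_0$ and moves $z$ by a positive multiple of $v_j-v_i$. So $\ip{v_j-v_i}\nu\le0$, that is, $\nu\in C_i$. Now take closures.

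\begin{defn}\label{span}
A compact set in $\R^3$ \emph{encloses} $z$ if $z$ lies in a bounded component of its complement. A compact set $F\subset\bar\cU_0$ \emph{spans} if each $z\in\cU_0\bs F$ is enclosed by $F\cup\Sigma_i$ for some $i$.
\end{defn}

\subsection{Sliding competitors span}

\begin{pro}\label{degree}
Let $E\subset\R^3$ be closed, with $E\bs\cU=K\bs\cU$, and suppose that the sets $C_i^\circ\bs\bar\cU$ lie in distinct components of $\R^3\bs E$. Let $F\subset\bar\cU$ be a $\rho$-sliding deformation of $E$, or a compact Hausdorff limit of such sets. Then $\pi F$ spans.
\end{pro}

\begin{proof}
Let $F=\varphi_1(E\cap\bar\cU)$. If $x\in\pa\cU$ lies in a face $\s\subset C_i$, then $\varphi_t(x)\in\pa\cU_\s$ by Lemma \ref{cyl}. So $\varphi_t(x)$ gives equality in a constraint whose vector lies in $\s$, and so does $\pi\varphi_t(x)$. Hence
\begin{equation}\label{track}
\pi\varphi_t(\pa C_i\cap\pa\cU)\subset\Sigma_i\quad\text{for all }t.
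\end{equation}
Define a continuous map $f:2\bar\cU\to\bar\cU_0$ by
\begin{equation}\label{collar}
f=\pi\varphi_1\text{ on }\bar\cU,\qquad f(sx)=\pi\varphi_{2-s}(x)\text{ for }x\in\pa\cU,\ 1\le s\le2.
\end{equation}
Group the components of $2\cU_0\bs E$ into disjoint open sets $O_1,\dots,O_m$, with $O_i\bs\bar\cU\subset C_i$. A point of $\pa O_i$ lies in $E\cap\bar\cU$, in $\pa C_i\bs\bar\cU$, or in $C_i\cap2\pa\cU_0$. By (\ref{track}) and (\ref{sym}),
\[
f(\pa O_i)\subset\pi F\cup\Sigma_i .
\]
Let $z\in\cU_0\bs\pi F$. Then $z\notin f(E\cap2\bar\cU)$ by (\ref{track}), and $f(x)=x/2$ on $2\pa\cU_0$. By additivity of the Brouwer degree in $\R^3$,
\[
\sum_i\deg(f,O_i,z)=\deg(f,2\cU_0,z)=1.
\]
Choose $i$ with $\deg(f,O_i,z)\ne0$. As a function of $z$, this degree is locally constant off $\pi F\cup\Sigma_i$ and vanishes outside $\bar\cU_0$. So $\pi F\cup\Sigma_i$ encloses $z$.

Finally, a Hausdorff limit of spanning sets spans. Otherwise some $z\in\cU_0$ is joined to $\R^3\bs\bar\cU_0$ by $m$ paths that miss the limit set, the $i$-th of which also misses $\Sigma_i$. These paths would miss the approximating sets from some index on.
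\end{proof}

\subsection{Spanning sets are no smaller than the cone}

We use standard facts on $BV$ functions \cite[Chapters 3 and 4]{AFP}. An open set in $\R^d$ whose boundary has finite $\H^{d-1}$ measure has finite perimeter. A $BV$ function $u$ with finitely many values has $Du=(u^+-u^-)\otimes\nu_u\,\H^{d-1}|_{J_u}$, where $J_u$ is its jump set. On a bounded convex domain, $u$ has a trace and the divergence theorem holds.

\begin{pro}\label{calib}
If $F$ spans, then $\H^2(F)\ge\H^2(K\cap\cU)$.
\end{pro}

\begin{proof}
Let $\nu$ be the outer normal of $\cU_0$, which is unique almost everywhere. For $u\in BV(\cU_0;\{v_1,\dots,v_m\})$, the divergence theorem and $|v_i-v_j|=1$ give
\begin{equation}\label{div}
\int_{\pa\cU_0}\ip u\nu\,d\H^2=\int_{J_u}\ip{u^+-u^-}{\nu_u}\,d\H^2\le\H^2(J_u).
\end{equation}
If $u=v_i$ on each $C_i$, equality holds, because $v_i-v_j$ is the unit normal to $C_i\cap C_j$ pointing into $C_i$. With (\ref{sym}), this gives $\int_{\pa\cU_0}M(\nu)\,d\H^2=\H^2(K\cap\cU)$. For general $u$ we have $M(\nu)-\ip u\nu\le1$, and therefore
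\begin{equation}\label{ineq}
\H^2(K\cap\cU)\le\H^2(J_u)+\H^2(\{z\in\pa\cU_0:\ip u\nu\ne M(\nu)\}).
\end{equation}

Assume $\H^2(F)<\infty$. For $z\in\cU_0\bs F$ put $u(z)=v_i$, where $i$ is the least index such that $F\cup\Sigma_i$ encloses $z$. This function is locally constant on $\cU_0\bs F$, so it is $BV$ and $J_u\subset F\cap\cU_0$. Near a point $z\in\pa\cU_0\bs F$ it has a single value $v_i$, by convexity of $\cU_0$. Then $z\in\Sigma_i$, since otherwise a small ball about $z$ would join points enclosed by $F\cup\Sigma_i$ to $\R^3\bs\bar\cU_0$. So $\ip u\nu=M(\nu)$ almost everywhere on $\pa\cU_0\bs F$, and the right side of (\ref{ineq}) is at most $\H^2(F)$.
\end{proof}

\section{Almgren and topological sliding stability}

\subsection{The three cones of $\R^3$}

\begin{thm}\label{sliding}
Let $K$ be a plane, a $\Y$ set or a $\T$ set, let $\eta$ be admissible and $\delta\le\rho$. Then $K$ is $(\eta,\delta)$-Almgren sliding stable in $\R^n$ for every $n\ge3$, and $(\eta,\delta)$-$G$-topological sliding stable in $\R^3$ for every $G\ne0$.
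\end{thm}

\begin{proof}
Proposition \ref{degree} applies to $E=K$. When $n=3$ it also applies to each $G$-topological competitor $E$, since any two of the $C_i$ share a face. So for every $F$ to be tested, $\pi F$ spans, and Proposition \ref{calib} gives $\H^2(F)\ge\H^2(\pi F)\ge\H^2(K\cap\cU)$.
\end{proof}

This completes the proof of the main theorem.

\begin{rem}\label{later}
The proofs of (\ref{grad}) and of Theorem \ref{sliding} use admissibility and $0<h<r$, but not the value of $h$. In \cite{LYY} the domain is defined with $h=1-\sqrt\eta$ and $\eta<\frac1{10}$. Then $R\le\kappa\le\sqrt2h$, so Remark \ref{adm} applies and $\rho=R$. For that domain, Theorem \ref{sliding} therefore holds with $\delta=R$.
\end{rem}

\subsection{Planes and $\Y$ sets in higher codimension}

We use that deformations preserve linking \cite[Proposition 3.7]{Ltop}. Let $E\subset\R^n$ be closed, and let $f$ be a Lipschitz map that sends a closed ball into itself and is the identity outside it. If a Euclidean $(n-3)$-sphere disjoint from $E$ and from the ball bounds in $\R^n\bs f(E)$, then it bounds in $\R^n\bs E$. Since chains are compact, this extends to continuous $f$ by uniform approximation.

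\begin{thm}\label{codim}
For all $n\ge3$ and $G\ne0$, planes in $\R^n$ are $(\eta,R)$-$G$-topological sliding stable for $\eta<1$. The $\Y$ sets in $\R^n$ are $(\eta,\delta)$-$G$-topological sliding stable for $\eta<\frac12$ and $\delta\le(\sqrt3-\frac32)\rho$.
\end{thm}

\begin{proof}
Let $F=\varphi_1(E\cap\bar\cU)$ be a set to be tested, with $\H^2(F)<\infty$. Extend (\ref{collar}) by $f(sx)=(3-s)\pi x+3(s-2)x$ for $2\le s\le3$, and by the identity outside $3\cU$. Then
\[
X:=f(E)=\pi F\cup Z\cup(K\bs\cU)\subset\R^3,\qquad Z=\bigcup_t\pi\varphi_t(K\cap\pa\cU).
\]

$1^\circ$ \emph{$X$ separates the sets $C_i^\circ\bs\bar\cU$ in $\R^3$.} Take a far point $p$ inside a face, a unit normal $N\in\R^3$ to the face, and a small $\epsilon$. Suppose a path $g:[-\epsilon,\epsilon]\to\R^3\bs X$ has $g(\pm\epsilon)=p\pm\epsilon N$. In the linking sphere $\{(p+tN,w)\in\R^3\times\R^{n-3}:t^2+|w|^2=\epsilon^2\}$, move $p+tN$ linearly to $g(t)$. This homotopy avoids $X$, and $(t,w)\mapsto(g(t),w)$ extends to the ball, still avoiding $X$. So the sphere bounds in $\R^n\bs X$, hence in $\R^n\bs E$, a contradiction.

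$2^\circ$ \emph{The plane.} A line of $\R^3$ normal to $K$ through a point of $K\cap\cU$ meets $X$ by $1^\circ$, and misses $Z$ by Lemma \ref{cyl}. So it meets $\pi F$. Thus the projection of $F$ onto $K$ covers $K\cap\cU$.

$3^\circ$ \emph{The $\Y$ set.} By $1^\circ$ there is a locally constant $u:\R^3\bs X\to\{v_1,v_2,v_3\}$ equal to $v_i$ on $C_i^\circ\bs\bar\cU$. It is locally $BV$. Let $\pm a$ be the $\Y$ points, and $e_k$ the tangent of the face opposite $C_k$. For $|t|<h$, identify the plane $\ip za=t$ of $\R^3$ with $a^\perp$. Let $\Delta$ and $w$ be the slices of $\cU_0$ and $u$, and put $s=\sqrt{r^2-t^2}>\rho$. Let $I_k\subset\pa\Delta$ be the segment of length $2\delta$ centred at $se_k$. By Lemma \ref{cyl}, the slice of $Z$ lies in $I=I_1\cup I_2\cup I_3$. Slicing of $BV$ functions gives
\[
\H^2(F)\ge\int_{-h}^h\H^1(J_w\cap\bar\Delta\bs I)\,dt,\qquad\text{while}\qquad\H^2(K\cap\cU)=\int_{-h}^h3s\,dt.
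\]
So it suffices to prove $\H^1(J_w\cap\bar\Delta\bs I)\ge3s$ whenever $w$ is locally $BV$. We remove misplaced values of $w$, as is done for immiscible fluids in \cite{Le}.

Put $\ell=\sqrt3s-\delta\ge\frac32s$. The sets $I_1$, $I_2$ and $C_3\bs\Delta$ are at distance at least $\ell$ from $I_3$. Consider the closed curves $\{\dist(\cdot,I_3)=\tau\}$, $0<\tau<\ell$. On each of them $w$ has exactly one jump outside $\bar\Delta$, between $v_1$ and $v_2$. If $w=v_3$ on a set of positive length on almost every curve, then almost every curve has two more jumps. Integrating in $\tau$ gives $\H^1(J_w\cap\bar\Delta\bs I)\ge2\ell\ge3s$.

Otherwise there is a curve on which both traces of $w$ omit $v_3$. Replace $v_3$ by $v_1$ inside it. This creates no jump, changes nothing outside $\Delta$ or near $I_1\cup I_2$, and removes $v_3$ from a neighbourhood of $I_3$. Repeat the argument for $I_1$ and $I_2$. If the first case never occurs, we reach a function with $\ip w\nu=M(\nu)$ on $I$. The same equality holds on $\pa\Delta\bs J_w$, by the reflection argument for (\ref{sym}). The proof of (\ref{ineq}), applied to $\Delta$ in dimension 2, now gives $3s\le\H^1(J_w\cap\bar\Delta\bs I)$.
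\end{proof}

\subsection{The sliding distance is optimal}

\begin{pro}\label{sharp}
Let $K\subset\R^3$ be a $\Y$ set with $\eta<\frac12$, or a $\T$ set with $\eta\le\frac15$. For every $\delta>\rho$, and in particular for $\delta=R$, some $\delta$-sliding deformation of $K$ has area less than $\H^2(K\cap\cU)$.
\end{pro}

\begin{proof}
Here $\rho=\kappa$. We translate $K$ until a triple line passes the edge of a flat piece. Fix a $\Y$ point $a$, a face $\s_1\ni a$, and $e=e_{a,\s_1}$. Then $\rho e\in\cU$, since $\rho<r$ for $\Y$ and $\rho<h$ for $\T$. Consider the plane convex arcs $c_{\s,s}=(\s+se)\cap\pa\cU$, for $s$ from $0$ to a value $s_1$ slightly above $\rho$.

$1^\circ$ \emph{$(K+s_1e)\cap\bar\cU$ is a $\delta$-sliding deformation of $K$.} Parametrizing the arcs with constant speed gives a homotopy of $K\cap\pa\cU$ in $\pa\cU$. For $s<\rho$, Lemma \ref{cyl} shows that $c_{\s,s}$ arises from $c_{\s,0}$ by moving its ends along $\pa\cU_\s\cap P_\s$ by at most $s|\pi_\s e|$, and then translating by $s(e-\pi_\s e)$. So points move by at most $s$. By continuity they move by less than $\delta$ for $s\le s_1$. Extend the homotopy to $\psi_s:\pa\cU\to\pa\cU$, with $\psi_0$ the identity. By approximation and radial projection we may take $\psi_{s_1}$ Lipschitz, without changing it on $K$. The maps $\lambda x\mapsto(1-\lambda)se+\lambda\psi_s(x)$, for $x\in\pa\cU$ and $0\le\lambda\le1$, give the required deformation.

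$2^\circ$ \emph{The area drops.} Theorem \ref{measure} and continuity give $\Phi(\rho e)=\Phi(0)$. For $\rho<s<s_1$, differentiating the area of each face gives
\begin{equation}\label{var}
\frac d{ds}\Phi(se)=-\sum_\s\int_{c_{\s,s}}\frac{\ip e\nu}{|\pi_\s\nu|}\,d\H^1=-\sum_\s\int_{c_{\s,s}}\frac{\ip e{\nu-\pi_\s\nu}}{|\pi_\s\nu|}\,d\H^1.
\end{equation}
The second equality holds because the conormals $\pi_\s\nu/|\pi_\s\nu|$ have total integral zero, by the divergence theorem in each face and (\ref{balance}). The last integrand vanishes on $W_\s$.

The arc $c_{\s,\rho}$ lies in $\pa\cU_\s$, by continuity. A point $x+\rho e$ of it lies in $W_\s$ unless $x$ is its nearest point in $\s$. Now $e$ is normal to no face, and is orthogonal to no $\Y$ point other than $\pm a$. So the only exceptional points are $ha+\rho e$ and, for $\Y$, its mirror image $-ha+\rho e$. As $W_\s$ is open, only small neighbourhoods of these points contribute to (\ref{var}). There $\pa\cU$ consists of $A_{\pm a}$ and $\Gamma_{\s_1}$, so $\nu=\alpha a+\beta e$, with $\beta=0$ on $A_{\pm a}$ and $\beta>0$ on $\Gamma_{\s_1}$. The numerator is $0$ for $\s_1$, and $\frac34\beta$ for the two other faces at $a$. For $s>\rho$ these two faces meet $\Gamma_{\s_1}$ in arcs of positive length. Hence (\ref{var}) is negative, and $\Phi(s_1e)<\Phi(0)$.
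\end{proof}

\end{document}
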